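# Sum rule and low-bias laws for a dissipative superfluid quantum point contact

Claude

*Autonomous unpublished manuscript*

**Abstract.** Local particle loss weakens the excess current of a superfluid quantum point contact, but in experiments it has not removed it. We treat the lossy-site model of this observation analytically, to all orders in tunneling and loss. For a ballistic contact we derive a sum rule that expresses the dc current through the occupation of the site near the gap edge. At zero temperature it proves that the current exceeds its normal-state value at every bias and every loss rate. It also gives the zero-bias conductance in closed form, independent of the gap. For spin-dependent loss, these statements hold for a loss-weighted sum of the two spin currents. When the linewidth of the site is finite, Ohm's law fails instead: at asymptotically small bias $V$ the particle current flows against the bias and scales as $V^{4/5}$, with a coefficient that we obtain exactly.

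---

A small bias between two paired Fermi gases drives a large irreversible current through a ballistic contact. It is carried by multiple Andreev reflections (MAR), whose order grows as the ratio of the gap $\Delta$ to the bias [1–3]. Huang *et al.* [4] exposed such a contact to local, spin-dependent loss. The nonlinear current gave way to a nearly Ohmic one, which stayed above the normal-state value for loss rates beyond $\Delta$. A numerical Keldysh calculation for a lossy site between BCS reservoirs reproduced these data. It left open whether the excess survives arbitrarily strong loss, what sets the Ohmic conductance, and whether Ohm's law holds down to zero bias.

Later work computed the current–bias curves of a related two-site model numerically [5]. The lossy site has also been studied at fixed phase, where loss can reverse the supercurrent [6], and dots with an additional normal lead have been treated in Refs. [7,8]. Analytic low-bias results exist for particle-conserving contacts with weak quasiparticle relaxation [9–11]. We know of no analytic result for the low-bias dc current at arbitrary loss.

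In this work, we answer the three questions within the model of Ref. [4]. We use the known view of MAR as transport along a ladder in energy [12], and the equivalence of loss to an empty third reservoir [13]. The new ingredient is a quantity that is conserved along each bond of the ladder. Complete derivations are given in the Supplemental material.

*Model.*—We set $\hbar=k_B=1$, so that $h=2\pi$. Two BCS reservoirs with the same gap $\Delta$, constant normal density of states $\rho_0$, and chemical potentials $\mu_{L,R}=\pm V/2$, $V>0$, couple with amplitude $\tau$ to a noninteracting site at zero energy. The linewidth parameter is $\Gamma_d=\pi\rho_0\tau^2$. The density operator obeys

$$\dot\rho=-i[H,\rho]+\sum_\sigma\gamma_\sigma\Big(d_\sigma\rho\, d_\sigma^\dagger-\tfrac12\{d_\sigma^\dagger d_\sigma,\rho\}\Big). \tag{1}$$

We assume $\gamma_\uparrow,\gamma_\downarrow>0$ and write $\gamma=\gamma_\uparrow+\gamma_\downarrow$ and $y_\sigma=\gamma_\sigma/2\Gamma_d$. The temperature $T$ is zero unless stated otherwise, and all currents are per transport mode.

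Let $I_\sigma$ be the time average of $-(\dot N_{L\sigma}-\dot N_{R\sigma})/2$. The particle and spin currents are $I_N=I_\uparrow+I_\downarrow$ and $I_M=I_\downarrow-I_\uparrow$. We also use the loss-weighted current

$$I_w=\frac2\gamma\sum_\sigma\gamma_\sigma I_\sigma=I_N+\frac{\gamma_\downarrow-\gamma_\uparrow}{\gamma}\,I_M . \tag{2}$$

For equal rates $I_w=I_N$. For the ratio $\gamma_\uparrow/\gamma_\downarrow=0.72$ of Ref. [4], the coefficient of $I_M$ is 0.16.

By a *ballistic contact* we mean the limit $\Gamma_d\to\infty$ at fixed $y_\sigma$ and $V$. With normal reservoirs it has transmission amplitudes $t_\sigma=2/(2+y_\sigma)$ and carries the currents $I^0_\sigma=t_\sigma V/h$.

*Sum rule.*—For a ballistic contact, at any bias and any loss rates,

$$I_w=\frac{G_*}{2}\sum_\sigma\int_{\Delta-V/2}^{\Delta+V/2}d\omega\,[1-n_\sigma(\omega)],\qquad G_*=\frac{16\,\Gamma_d}{h\gamma}. \tag{3}$$

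The function $n_\sigma(\omega)>0$, defined in Eq. (S6), is the dimensionless occupied spectral weight of the site when the loss channel is replaced by a half-filled one. This replacement does not change the currents. Although MAR spreads over the whole gap, Eq. (3) requires only a window of width $V$ at its edge.

*Persistence of the excess current.*—Inside this window we prove $n_\sigma<t_\sigma$. Let $I_w^0$ be the value of Eq. (2) for normal reservoirs with the same loss. Then

$$I_w^0<I_w<G_*V\qquad\text{for all }V,\gamma_\uparrow,\gamma_\downarrow>0. \tag{4}$$

No finite loss rate removes the excess current. For unequal rates, at least one spin state always carries more than its normal current.

Both bounds are sharp. The ratio $I_w/I_w^0$ tends to one for $V\to\infty$, while for $V\to0$

$$I_w=G_*V\left[1-O\big((V/\Delta)^{1/5}\big)\right]. \tag{5}$$

The excess Ohmic conductance thus depends on the loss only through $\gamma/\Gamma_d$, and not at all on $\Delta$. For equal rates, with normal conductance $G_0=2t/h$, it reads

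$$G_*=\frac2h\,\frac{t}{1-t},\qquad \frac1{G_*}=\frac1{G_0}-\frac h2 . \tag{6}$$

Pairing removes exactly the contact resistance $h/2$, leaving an expression of the form of Landauer's four-terminal formula [14]. This also explains why nothing special happens at $\gamma\sim\Delta$. The conductance stays above $2/h$, the benchmark used in Ref. [4], up to $\gamma=8\Gamma_d$. At the fitted linewidth $\Gamma_d=5.9\Delta$, that value is $47\Delta$.

Equation (5) is approached slowly, so a bound at moderate bias is useful. For $V<\pi\Delta/4$ we prove

$$I_w\ge\tfrac12(1-\zeta)\,G_*V,\qquad \zeta=\big(1+2\sqrt{y_\uparrow y_\downarrow}\big)^{1-\pi\Delta/4V}. \tag{7}$$

Once $\zeta\ll1$, Eqs. (4) and (7) fix the current within a factor of about two. For example, take equal rates with $\gamma/\Gamma_d=2/5.9$ and $V=0.05\Delta$. Then $21<hI_N/V<48$, compared with 1.9 in the normal state. For equal rates tending to zero, the right side of Eq. (7) tends to $(\pi\Delta-4V)/h$, consistent with the lossless low-bias current $4\Delta/h$ [1].

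For equal rates $y_\sigma=y$, the zero-bias conductance at any temperature is

$$G(T)=G_*\left[1-\int_\Delta^\infty\frac{dE\;\partial_E\tanh(E/2T)}{\sqrt{1+y^2/4+yE/\sqrt{E^2-\Delta^2}}}\right]. \tag{8}$$

It exceeds $G_0$ for every $\Delta>0$ and reduces to $G_0$ at $\Delta=0$.

*Finite linewidth.*—The limits $\Gamma_d\to\infty$ and $V\to0$ do not commute. For every finite $\Gamma_d$ and all $\gamma_\uparrow,\gamma_\downarrow>0$, the particle current obeys

$$I_N=-\frac{\kappa\,\mathcal S(\theta)}{h}\left(\frac{\Delta\,\Gamma_d^2\,V^4}{\Delta^2+\gamma^2/16}\right)^{1/5}[1+o(1)],\qquad V\to0. \tag{9}$$

Here $\theta=\arctan(4\Delta/\gamma)$, $\bar\theta=\pi/2-\theta$, and

$$\begin{gathered}\kappa=\frac{4\,\Gamma(2/5)}{5^{6/5}\,\Gamma(3/5)\cos^2(\pi/10)}\approx0.955,\\ \mathcal S(\theta)=S(\theta)\sin\frac{2\bar\theta}{5}+S(\bar\theta)\sin\frac{2\theta}{5},\qquad S(\beta)=\int_0^\beta\Big(\frac{\sin s}{\sin\beta}\Big)^{4/5}ds .\end{gathered} \tag{10}$$

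Since $\mathcal S>0$, the model has no finite zero-bias conductance, and the current flows from the lower to the higher chemical potential. The coefficient depends on the loss only through $\gamma$. It vanishes in the ballistic limit and in the lossless limit.

The anomaly comes from the combination of the two reservoirs that decouples from the site at zero phase difference. This mode escapes the loss at the gap edge, and produces a layer of width proportional to $V^{4/5}$ in which the motion is not adiabatic. The negative sign does not conflict with thermodynamics, because the loss channel is not in equilibrium with the reservoirs. Absolute negative conductance is also known in thermally biased superconducting tunnel junctions [15].

The effect does not contradict Ref. [4]. As a rough estimate only, we equate the magnitude of Eq. (9) with $G_*V$ at $\Gamma_d=5.9\Delta$ and $\gamma=2\Delta$. This places the reversal near $V\sim10^{-10}\Delta$, far below the measured biases. The same estimate grows rapidly for narrower levels.

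*Conclusion.*—In the ballistic lossy-site model, the excess current persists at all loss rates, and its Ohmic limit is the normal resistance minus the contact resistance. At finite linewidth, the limiting law is instead a negative $V^{4/5}$ current. These results assume fixed mean-field reservoirs with equal, sharp gaps. We have not bounded the finite-linewidth corrections to Eqs. (3)–(8), nor determined $I_M$ separately. The discrepancies in loss rate and spin current reported in Ref. [4] remain open.

---

# Supplemental material

Below, $c$ and $C$ denote positive constants that may depend on $\Delta$, $\Gamma_d$, and $\gamma_\sigma$, but not on $V$, the frequency, or the cutoff $X$ of Sec. III.

## I. Ladder representation

### A. Equivalent network

The model is quadratic. Eliminating the reservoirs gives a linear Langevin equation for $\Psi=(d_\uparrow,d_\downarrow^\dagger)^T$, equivalent to the Keldysh equations:

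$$\big[\omega+\tfrac i2\,\mathrm{diag}(\gamma_\uparrow,\gamma_\downarrow)-\Sigma\big]\Psi=\eta .$$

Reservoir $i$ at quasiparticle energy $E$ couples the $\uparrow$ component at frequency $E+\mu_i$ to the $\downarrow$ component at $E-\mu_i$. Its retarded self-energy is the BCS form $-i\Gamma_dK(E)$, with

$$K=\begin{pmatrix}p&-q\\-q&p\end{pmatrix},\quad p=\coth\lambda,\quad q=\frac1{\sinh\lambda},\quad E=\Delta\cosh\lambda . \tag{S1}$$

The sign of $q$ is a gauge choice. We have $\lambda>0$ in the upper band $E>\Delta$, $\lambda=i\alpha$ with $0<\alpha<\pi$ in the gap, and $\lambda-i\pi>0$ in the lower band $E<-\Delta$. Always $p^2-q^2=1$. The matrix $K$ is real and positive in the bands and imaginary in the gap.

The reservoir noise has covariance $2\Gamma_df(E)\,\mathrm{Re}K$, with $f$ the Fermi function. The loss noise has covariance $\gamma_\sigma f_\sigma$, with $f_\uparrow=0$ and $f_\downarrow=1$ in this basis.

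The frequencies separate into ladders. Their sites lie at $\omega_k=\omega_0+kV$ and alternate in spin, and their bonds lie at the midpoint energies. There are two ladders for each $\omega_0\in[0,V)$. For a $\uparrow$ site the lower bond belongs to reservoir $L$ and the upper one to $R$; for a $\downarrow$ site this is reversed. With $\psi=\sqrt{2\Gamma_d}\,\Psi$ and $\xi=-i\sqrt{2/\Gamma_d}\,\eta$,

$$\mathcal Y\psi=\xi,\qquad \mathcal Y=\mathrm{diag}(w_k)+\sum_bK_b,\qquad w_k=y_k-i\omega_k/\Gamma_d . \tag{S2}$$

This is a passive electrical network in which bond $b$ carries sources of covariance $4f\,\mathrm{Re}K_b$. The matrix $\mathcal Y$ is symmetric and $\mathrm{Re}\,\mathcal Y\ge y_{\min}=\min_\sigma y_\sigma$, so it has a bounded inverse. We ignore the null set of $\omega_0$ for which a bond lies exactly at $\pm\Delta$.

### B. Current

On a bond with lower end 1 and upper end 2, the upward network currents are $j_1=(K\psi)_1-\xi_1$ and $j_2=\xi_2-(K\psi)_2$, where $\xi$ now denotes that bond's sources. Define the power $P=\mathrm{Re}\langle\bar\psi j\rangle$. Subscripts $-$ and $+$ refer to the lower and upper side of a site.

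By the equation of motion, the two reservoirs feed a Nambu component at the rates $\int P_-\,d\omega/h$ and $-\int P_+\,d\omega/h$. For $\sigma=\downarrow$, both the sign of the particle number and the order of the reservoirs are reversed. Hence $I_\sigma=\int d\omega\,(P_-+P_+)/2h$ for both spins.

The map $\psi_k\to(-1)^k\bar\psi_{-k}$ takes the ladder through $(\sigma,\omega)$ into the ladder through $(\sigma,-\omega)$ and reverses its orientation. Any occupation that is even in energy therefore contributes an odd function of $\omega$, and no current. This removes the loss noise and the constant in $f=\frac12-\frac12F$, where $F=\tanh(E/2T)$.

From now on, $\langle\cdot\rangle$ refers to bond sources of covariance $4F\,\mathrm{Re}K$ and no site sources. Then $j_--j_+=w\psi$, and

$$I_\sigma=-\frac1{2h}\int d\omega\,\Phi_\sigma(\omega),\qquad\Phi=\tfrac12(P_-+P_+). \tag{S3}$$

The same symmetry shows that $\Phi$ and $\mathrm{Re}Z$ are even in $\omega$ and that $N$ is odd. Here $Z$ is the diagonal element of $\mathcal Y^{-1}$ at the site, and $N=\langle|\psi|^2\rangle$.

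Let $\varphi$ be the decaying, source-free profile obtained by holding the site at unit amplitude. Let $Y_\pm$ be the input admittances of the two half-ladders, so that $Z^{-1}=w+Y_-+Y_+$. Let $D_\pm=\sum_bF_b\,\varphi^\dagger\mathrm{Re}K_b\,\varphi$, summed over each half. Since $\mathcal Y$ is symmetric, each half acts as an independent source of covariance $4D_\pm$ in parallel with $Y_\pm$ (Norton's theorem). This gives

$$\Phi=2|Z|^2\big[D_-(y+2\,\mathrm{Re}Y_+)-D_+(y+2\,\mathrm{Re}Y_-)\big]. \tag{S4}$$

The same calculation for $P_\pm$, with $4ab\le(a+b)^2$, gives

$$|P_\pm|,\ |\Phi|\le\frac{|D_-|}{\mathrm{Re}Y_-}+\frac{|D_+|}{\mathrm{Re}Y_+}\le2. \tag{S5}$$

At large $|\omega|$, the recursion $Y=p-q^2/(p+w'+Y')$, with primes marking the next site, gives $Y_\pm=1+O(\omega^{-2})$ and $D_\pm=F(\omega\pm V/2)+O(\omega^{-2})$, uniformly in $\Gamma_d$. The integral (S3) thus converges uniformly, and the ballistic limit is obtained by setting $w_k=y_k$.

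At $T=0$, split the power dissipated by $\varphi$ into three parts: $B=\sum_ky_k|\varphi_k|^2$ on the sites, $U$ on upper-band bonds, and $L$ on lower-band bonds. Then $\mathrm{Re}Z^{-1}=B+U+L$ and $N=4|Z|^2(U-L)$. We define

$$n\equiv2\,\mathrm{Re}Z-\tfrac12N=2|Z|^2(B+2L)\le\frac{2(B+2L)}{(B+U+L)^2}. \tag{S6}$$

In particular, $0<n\le4/(B+U+L)$.

### C. Two estimates

*Attenuation in the gap.* Suppose that the first $m$ bonds below a site lie in the gap, and number bonds and sites downward. Let $\Pi_k\ge0$ be the power that $\varphi$ sends into bond $k$.

These bonds are lossless, so $\Pi_k-\Pi_{k+1}=y_k|\varphi_k|^2$. Equation (S1) gives $\Pi_k\sin\alpha_k\le|\varphi_{k-1}\varphi_k|$. With $g=\sqrt{y_\uparrow y_\downarrow}$, we obtain for $2\le k\le m$

$$\Pi_{k-1}-\Pi_{k+1}\ge2g|\varphi_{k-1}\varphi_k|\ge2g\sin\alpha_k\,\Pi_{k+1}.$$

Multiply the resulting ratios, use that $\Pi_k$ decreases, and apply $1+2g\sin\alpha\ge(1+2g)^{\sin\alpha}$. The result is

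$$\frac{\Pi_{m+1}}{\Pi_1}\le(1+2g)^{-\frac12\sum_{k=2}^m\sin\alpha_k}. \tag{S7}$$

*Admittance above the edge.* Define

$$\delta_0=(\Delta V^4/2)^{1/5}. \tag{S8}$$

Suppose that all bonds above a site lie in the upper band, and that $\delta=\max(\omega-\Delta,0)\le\Delta$. We use

$$K=\tanh(\lambda/2)\,\mathbb 1+q\begin{pmatrix}1&-1\\-1&1\end{pmatrix}. \tag{S9}$$

For any $m$, there are two cases. If $|\varphi_k|\ge1/2$ on the next $m$ sites, then $\mathrm{Re}Y_+\ge my_{\min}/4$. Otherwise $\varphi$ changes by at least $1/2$ within $m$ bonds, and the Cauchy–Schwarz inequality gives $\mathrm{Re}Y_+\ge(4\sum_{b\le m}\sinh\lambda_b)^{-1}$.

Choose $m=\lceil[\Delta/(\delta+\delta_0)]^{1/4}\rceil$. For small $V$ we have $mV\le C\delta_0$, and therefore $\sinh\lambda_b\le C/m^2$. In either case

$$\mathrm{Re}Y_+\ge c\left(\frac{\Delta}{\delta+\delta_0}\right)^{1/4}. \tag{S10}$$

## II. Ballistic contact

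### A. Sum rule

Set $\chi=1$ and $H=F(E)$ on band bonds, and $\chi=-1$ and $H=0$ on gap bonds. We claim that

$$M=\langle|j|^2\rangle-\chi N+8H\,\mathrm{Re}Z \tag{S11}$$

has the same value at both ends of every bond.

First, $p\bar q$ is real and $|p|^2-|q|^2=\chi$, so

$$|(K\psi)_1|^2-|(K\psi)_2|^2=\chi\,(|\psi_1|^2-|\psi_2|^2).$$

Second, $\langle|\xi_1|^2\rangle=\langle|\xi_2|^2\rangle$. Third, $\langle\psi\xi^\dagger\rangle=4H\mathcal ZK$, where $\mathcal Z$ is the $2\times2$ block of $\mathcal Y^{-1}$ on the bond. The cross terms in $\langle|j_1|^2-|j_2|^2\rangle$ are therefore

$$-8H\,\mathrm{Re}\big[(K\mathcal ZK)_{11}-(K\mathcal ZK)_{22}\big]=-8H\,\mathrm{Re}(Z_1-Z_2).$$

These three facts prove the claim. For $E\to\pm\infty$ we have $K\to\mathbb 1$, and $M\to\pm4$.

In the ballistic limit $j_--j_+=y\psi$ with real $y$, so $\langle|j_-|^2-|j_+|^2\rangle=2y\Phi$. Inserting Eq. (S11),

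$$2y\Phi=M_--M_++(\chi_--\chi_+)N+8(H_+-H_-)\,\mathrm{Re}Z .$$

Along each ladder the $M$ terms telescope to $-8$. Summing over both ladders and integrating over $\omega_0$, Eq. (S3) gives

$$h\sum_\sigma y_\sigma I_\sigma=4V-\sum_\sigma\int d\omega\Big[\frac{\chi_--\chi_+}{4}N+2(H_+-H_-)\,\mathrm{Re}Z\Big]. \tag{S12}$$

The left side equals $4I_w/G_*$.

Now let $T=0$ and $W=(\Delta-V/2,\Delta+V/2)$. The bracket vanishes unless the two bonds of the site lie in different regions. The remaining cases are:

- Gap and upper band: the bracket is $n(\omega)$.
- Lower band and gap: it is $n(-\omega)$.
- Lower and upper band: it is $4\,\mathrm{Re}Z=n(\omega)+n(-\omega)$.

In all cases it equals $n(\omega)\mathbb 1_W(\omega)+n(-\omega)\mathbb 1_W(-\omega)$. This proves Eq. (3).

### B. Bounds

For $\omega\in W$, the upper-band bonds are exactly those above the site. On each of them,

$$\varphi^\dagger K\varphi=\tfrac12\tanh\tfrac\lambda2\,|\varphi_1+\varphi_2|^2+\tfrac12\coth\tfrac\lambda2\,|\varphi_1-\varphi_2|^2\ge|\varphi_1|^2-|\varphi_2|^2 .$$

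Summing over these bonds gives $U\ge1$. Since $(1+B+L)^2\ge(2+B)(B+2L)$ and $B>y_\sigma$, Eq. (S6) yields

$$0<n_\sigma\le\frac{2}{2+B}<t_\sigma .$$

Together with $I_w^0=\frac12G_*V\sum_\sigma(1-t_\sigma)$, this proves Eq. (4).

For $V\to\infty$, we have $U,L\to1$, $B\to y_\sigma$, and $Z\to t_\sigma/2$ on all but a vanishing fraction of $W$. Thus $n_\sigma\to t_\sigma$ there, and $I_w/I_w^0\to1$.

For $V<\pi\Delta/4$, the bonds below a site in $W$ cross the whole gap. The function $\sin\alpha=\sqrt{1-E^2/\Delta^2}$ is unimodal, with maximum 1 and integral $\pi\Delta/2$. Its sum over a grid of spacing $V$ is therefore at least $\pi\Delta/2V-1$, and omitting one term costs at most 1.

Equation (S7) then gives $L\le\zeta\Pi_1\le\zeta(B+L)$. Using $(B+U+L)^2\ge4(B+L)$ in Eq. (S6), we find $n\le(1+\zeta)/2$. This proves Eq. (7).

### C. Zero-bias limit

On $W$, Eqs. (S6) and (S10) give $n\le4/\mathrm{Re}Y_+\le C(V/\Delta)^{1/5}$. This proves Eq. (5).

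At $T>0$, the bracket in Eq. (S12) is at most $4\,\mathrm{Re}Z$ on the two edge windows, because $|N|\le4\,\mathrm{Re}Z$. These windows again contribute $O(V^{6/5})$.

In the bands, $(H_+-H_-)/V\to F'$. For equal rates, the continued fractions for $Y_\pm$ converge to those of a uniform ladder, so that

$$Z\to[(y+2p)^2-4q^2]^{-1/2}=(y^2+4yp+4)^{-1/2}.$$

Since $|Z|\le1/y$, dominated convergence gives Eq. (8). Finally, $p>1$ implies $2Z<t$, and hence $G(T)>G_*(1-t)=G_0$.

## III. Finite linewidth

We now fix $\Gamma_d<\infty$ and $T=0$, so that $I_N=-h^{-1}\sum_\sigma\int_0^\infty\Phi_\sigma\,d\omega$. We split the integral at $\Delta\pm X\delta_0$ with $X\ge4$, and take first $V\to0$ and then $X\to\infty$.

### A. Above the edge layer

On an upper-band bond, $\langle\psi\xi^\dagger\rangle=4\mathcal ZK$ and $\mathcal Z_{12}=\mathcal Z_{21}$ give

$$P_1+P_2=p\,\big[(N_1-4\,\mathrm{Re}Z_1)-(N_2-4\,\mathrm{Re}Z_2)\big]=2p\,(n_2-n_1).$$

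By Eq. (S5), the sum of $\Phi$ over the sites above $\Delta+X\delta_0$ equals $\sum_bp_b(n_2-n_1)$ up to bounded end terms. We sum this by parts.

For $\delta=\omega-\Delta\le\Delta$, we use $n\le C(\delta/\Delta)^{1/4}$ from Eq. (S10), together with $p\le C(\Delta/\delta)^{1/2}$ and $|p'|\le C\Delta^{1/2}\delta^{-3/2}$. For larger $\delta$, we use $n\le4/y_{\min}$ and the monotonicity of $p$. Each ladder then contributes at most $C(\Delta/X\delta_0)^{1/4}$. Integration over $\omega_0$ supplies a factor $V$, so

$$\Big|\sum_\sigma\int_{\Delta+X\delta_0}^\infty\Phi_\sigma\,d\omega\Big|\le C\delta_0X^{-1/4}. \tag{S13}$$

### B. Below the edge layer

For $0\le\omega\le\Delta-X\delta_0$ we use Eq. (S5). The lower half-ladder crosses at least half the gap, so Eq. (S7) gives $|D_-|/\mathrm{Re}Y_-\le Ce^{-c/V}$.

In the upper half-ladder, site $k$ passes on the fraction $(1+y_k/\mathrm{Re}Y_{+,k})^{-1}$ of the power it receives. We therefore need an upper bound on $Y_{+,k}$.

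Choose $\delta_1>0$ so small that $2\tan(\alpha/2)<(\Delta-\delta_1)/\Gamma_d$ for $\Delta-\delta_1\le E<\Delta$. Consider a site $k$ at depth $\delta=\Delta-\omega_k\in[4\delta_0,\delta_1]$. By Eq. (S9), the quadratic form of the ladder starting at this site is

$$\sum_la_l|v_l|^2+\sum_bq_b|v_2-v_1|^2,$$

with all $a_l$ and $q_b$ in the closed fourth quadrant.

Let $\|v\|^2$ be this form with the coefficients replaced by their moduli, and let $Y=w_k+Y_{+,k}$. The quadrant property gives $\|\varphi\|^2\le\sqrt2\,|Y|$. For any finitely supported $v$ with $v_k=1$, we have $|Y|=|v^\dagger\mathcal Y\varphi|\le\|v\|\,\|\varphi\|$. Hence $|Y|\le\sqrt2\,\|v\|^2$.

Let $v$ fall linearly to zero over $m=\lceil(\Delta/\delta)^{1/4}\rceil$ bonds. Then $mV\le\delta/2$, so $|q_b|\le Cm^2$ on these bonds. It follows that $|Y_{+,k}|\le C(\Delta/\delta)^{1/4}$.

Multiplying the transmitted fractions, a site at any depth $\delta\ge4\delta_0$ satisfies

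$$\frac{D_+}{\mathrm{Re}Y_+}\le C\exp\!\Big[-c\big(\min(\delta,\delta_1)/\delta_0\big)^{5/4}\Big].$$

This region therefore contributes at most $C\delta_0e^{-cX^{5/4}}+Ce^{-c/V}$ to the integral.

### C. The edge layer

Write energies as $\Delta+x\delta_0$, and let $a=V/\delta_0\to0$. By Eq. (S8), $\sinh\lambda=a^2\sqrt x\,[1+o(1)]$, where $\sqrt x=i\sqrt{|x|}$ for $x<0$.

Without sources, a bond maps

$$(\psi,j)\to(\psi\cosh\lambda-j\sinh\lambda,\;j\cosh\lambda-\psi\sinh\lambda),$$

and a site maps $j\to j-w_k\psi$. Put $u=aj$. Two consecutive steps then form a consistent Euler step of length $2a$ for

$$\psi'=-\sqrt x\,u,\qquad u'=-w\psi,\qquad w=w_1-iw_2=|w|e^{-i\theta}. \tag{S14}$$

Here $w_1=\gamma/4\Gamma_d$ and $w_2=\Delta/\Gamma_d$; the two loss rates enter only through their mean. Transfer matrices converge uniformly on bounded intervals of $x$. Let $u_\pm$ be the solutions of $u''=w\sqrt x\,u$ that decay at $\pm\infty$, normalized by $u_\pm(0)=1$.

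We identify the limit of each half-ladder by Weyl's limit-point argument. Normalize $(\psi,u)$ of the upper profile to a unit vector at its starting site. Along a subsequence, the profile converges locally uniformly to a solution of Eq. (S14).

The power $\mathrm{Re}(\bar\psi u)$ is nonnegative and decreases at least at the rate $w_1|\psi|^2$. The limiting $\psi$ is thus square integrable. All solutions independent of $u_+$ grow exponentially, so every such limit is proportional to $u_+$.

The dissipation beyond any point is at most the power passing that point, which vanishes at infinity for $u_+$. Thus both $aY_+$ and $aD_+$ converge. The same argument applies to the lower half-ladder, and shows that the lower band drops out.

Define

$$A_+=\int_{\max(x,0)}^\infty\!\sqrt s\,|u_+|^2ds,\quad A_-=\int_0^{\max(x,0)}\!\sqrt s\,|u_-|^2ds,\quad A_0=\int_{-\infty}^{\min(x,0)}\!\sqrt{|s|}\,|u_-|^2ds .$$

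With $\psi_\pm=-u_\pm'/w$, the limits are $aY_\pm\to\pm u_\pm/\psi_\pm$ and $aD_\pm\to A_\pm/|\psi_\pm|^2$. For either spin, Eq. (S4) converges pointwise to

$$\Phi_\infty=\frac{4|w|^2}{|\mathcal W|^2}\big[A_-\mathrm{Re}(\bar\psi_+u_+)+A_+\mathrm{Re}(\bar\psi_-u_-)\big], \tag{S15}$$

where $\mathcal W=u_+u_-'-u_-u_+'$ is the Wronskian. Since $|\Phi|\le2$, the integral over $|x|\le X$ converges as well. With Secs. III A and III B,

$$\lim_{V\to0}\frac{I_N}{\delta_0}=-\frac2h\int_{-\infty}^\infty\Phi_\infty\,dx . \tag{S16}$$

### D. The coefficient

Equation (S14) implies

$$|w|^2\,\mathrm{Re}(\bar\psi u)=-\tfrac12w_1(|u|^2)'+w_2\,\mathrm{Im}(\bar uu').$$

The derivative of $\mathrm{Im}(\bar uu')$ is $-w_2\sqrt x\,|u|^2$ for $x>0$ and $w_1\sqrt{|x|}\,|u|^2$ for $x<0$. Hence $\mathrm{Im}(\bar u_-u_-')=w_1A_0-w_2A_-$ everywhere, and $\mathrm{Im}(\bar u_+u_+')=w_2A_+$ for $x>0$. Using also $A_-'|u_+|^2+A_+'|u_-|^2=0$, we obtain

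$$|\mathcal W|^2\Phi_\infty=-2w_1\big(A_-|u_+|^2+A_+|u_-|^2\big)'+4w_1w_2A_+A_0 . \tag{S17}$$

For large positive $x$, $|u_\pm|$ behaves as $x^{-1/8}\exp(\mp\frac45\mathrm{Re}\sqrt w\,x^{5/4})$. The expression in parentheses is therefore $O(x^{-1/4})$ there, and it decays exponentially at $-\infty$. Only the last term contributes to the integral. It is positive, which establishes the sign in Eq. (9).

To evaluate it, let $k(x)\propto\sqrt x\,K_{2/5}(\tfrac45x^{5/4})$, with $K_{2/5}$ the modified Bessel function and $k(0)=1$. This function solves $k''=\sqrt x\,k$, and

$$-k'(0)=c_0=(5/2)^{1/5}\,\Gamma(3/5)/\Gamma(2/5).$$

Then $u_+=k(w^{2/5}x)$ for $x>0$ and $u_-=k((iw)^{2/5}|x|)$ for $x<0$. This gives $|\mathcal W|=2c_0|w|^{2/5}\cos(\pi/10)$.

For $u=k(e^{2i\beta/5}x)$, which solves $u''=e^{i\beta}\sqrt x\,u$, define the moments

$$m_l(\beta)=\int_0^\infty x^{l+1/2}|u|^2dx .$$

They are even in $\beta$. Integrating $[\mathrm{Im}(\bar uu')]'$ gives $m_0\sin\beta=c_0\sin(2\beta/5)$.

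For $m_1$, multiply the equation by $x\bar u$ and by $x^2\bar u'$, integrate, and take real parts. In the second case use $\partial_\beta u=\frac{2i}5xu'$. The two results are

$$\int_0^\infty x|u'|^2dx=\tfrac12-m_1\cos\beta=\tfrac54\big(m_1\cos\beta+\sin\beta\,\partial_\beta m_1\big).$$

Thus $\partial_\beta(m_1\sin^{9/5}\beta)=\frac25\sin^{4/5}\beta$. Regularity at $\beta=0$ gives $m_1\sin\beta=\frac25S(\beta)$.

Finally, exchanging the order of integration and rescaling $x$,

$$\int_{-\infty}^\infty A_+A_0\,dx=|w|^{-8/5}\big[m_1(\theta)\,m_0(\bar\theta)+m_0(\theta)\,m_1(\bar\theta)\big].$$

With $w_1w_2=|w|^2\sin\theta\sin\bar\theta$, Eq. (S17) yields

$$\int_{-\infty}^\infty\Phi_\infty\,dx=\frac{2\,|w|^{-2/5}\,\mathcal S(\theta)}{5\,c_0\cos^2(\pi/10)} .$$

Inserting this into Eq. (S16), with $|w|^2=(\Delta^2+\gamma^2/16)/\Gamma_d^2$ and $\delta_0$ from Eq. (S8), gives Eqs. (9) and (10).
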